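# A first-moment proof of the KPZ formula and of KPZ duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral, Jin, Rhodes and Vargas proved the KPZ relations between three Hausdorff dimensions of a fixed set: those defined by Lebesgue measure, by a subcritical Gaussian multiplicative chaos, and by its atomic dual. We give a short proof that works directly in every dimension and for every kernel of their setting. From the theory of multiplicative chaos it takes only Kahane's theorem defining the measure. It uses no exact scale invariance, no comparison inequality, no energy estimate, no limiting chaos on the set, and no quoted moment bound.

## 1. Introduction

### 1.1 The theorem

Let $U\subset\mathbb R^d$ be open and let
$$k(x,y)=\log\frac1{|x-y|}+g(x,y),\qquad g\text{ continuous on }U\times U .$$
As in [BJRV], we assume that $k$ is of $\sigma$-positive type: there are independent centred continuous Gaussian fields $Y^1,Y^2,\dots$ whose covariances are nonnegative and sum to $k$. Fix $\gamma\in(0,\sqrt{2d})$ and put
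$$X^n=Y^1+\dots+Y^n,\qquad \mathcal E(Z)=e^{Z-\frac12\operatorname{Var}Z},\qquad M^n(dx)=\mathcal E(\gamma X^n(x))\,dx .$$

**Kahane's theorem** ([Ka]; see also [RV2, §2.1]). *Almost surely, $M^n$ converges vaguely to a measure $M$ without atoms. For each compact $A\subset U$ the martingale $M^n(A)$ is uniformly integrable. In particular, $\mathbb E M(dx)=dx$.*

Fix $\alpha\in(0,1)$. Given $M$, let $(x_i,z_i)$ be a Poisson process on $U\times(0,\infty)$ with intensity $M(dx)\,z^{-1-\alpha}dz$. The *atomic chaos* is $\overline M=\sum_i z_i\delta_{x_i}$. For $\varphi\ge0$,
$$\mathbb E\big[e^{-\overline M(\varphi)}\,\big|\,M\big]=e^{-c_\alpha M(\varphi^\alpha)},\qquad c_\alpha=\Gamma(1-\alpha)/\alpha. \tag{1}$$
This is the law studied in [BJRV]. The Poisson construction was proposed in [Du].

For a Radon measure $\mu$, define
$$H^t_\mu(K)=\lim_{\delta\to0}\ \inf\sum_i\mu(B_i)^t,\qquad \dim_\mu K=\inf\{t\ge0:H^t_\mu(K)=0\},$$
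where the first infimum is over countable covers of $K$ by closed balls with radii in $(0,\delta]$. If $H^t_\mu(K)=0$, the same holds for all larger $t$. Also $\dim_{\rm Leb}K=(\dim_HK)/d$, where $\dim_H$ is the usual Hausdorff dimension. Finally, put
$$b=d+\frac{\gamma^2}2,\qquad \xi(q)=bq-\frac{\gamma^2}2q^2=dq+\frac{\gamma^2}{2}q(1-q).$$
The function $\xi$ is an increasing bijection from $[0,1]$ to $[0,d]$.

**Theorem.** *Let $K\subset U$ be a deterministic Borel set of Lebesgue measure zero, and let $q_*\in[0,1]$ solve $\xi(q_*)=\dim_HK$. Then, almost surely,*
$$\dim_MK=q_*\qquad\text{and}\qquad\dim_{\overline M}K=\alpha q_* .$$

Take $\alpha=\gamma^2/(2d)$ and $\bar\gamma=2d/\gamma$. Then $\xi(t/\alpha)=(d+\bar\gamma^2/2)t-\bar\gamma^2t^2/2=:\bar\xi(t)$, and we obtain
$$\dim_{\rm Leb}K=\frac{\xi(\dim_MK)}d=\frac{\bar\xi(\dim_{\overline M}K)}d,\qquad \dim_{\overline M}K=\frac{\gamma^2}{2d}\dim_MK .$$
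For compact $K$ this is the theorem "KPZ duality" of [BJRV, §4]. Both dimensions are deterministic, so the coupling of $M$ and $\overline M$ does not matter.

### 1.2 Previous proofs

The formula comes from [KPZ]. Duplantier and Sheffield [DS] proved an expected box-counting version for the planar free field. Benjamini and Schramm [BS] proved the Hausdorff version for cascades by an energy method, which Rhodes and Vargas [RV1] adapted to multiplicative chaos. For the Liouville metric, Gwynne and Pfeffer [GP] argue through thick points, starting from the theorem of [GHM] on the dimension of the thick points in a given set.

The simplest earlier proof of the theorem that I know is the one in [BJRV], which shortens [RV1] and adds the dual formula. It uses:

1. exactly scale invariant kernels, and Kahane's convexity inequality to pass to other kernels;
2. the finiteness of the negative moments of $M$;
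3. the non-degeneracy of a second chaos, built on a Frostman measure of $K$;
4. a two-point energy estimate, in two regimes, followed by a second one for $\overline M$;
5. an energy criterion for $\dim_\mu$, based on orthants of balls.

There the main estimate is written out for the exact kernel with $d=1$, and the dual formula for $\dim_HK<d$.

### 1.3 What is new

The contribution is a proof that uses none of these five ingredients. Besides Kahane's theorem above, it uses only textbook tools: the Cameron–Martin formula, Hölder's inequality, Frostman's lemma, the Borel–Cantelli lemma and the zero–one law. It also covers null sets of full dimension. There are three simplifications.

* The cost of every cover of $K$ is bounded below by a single integral, (8), whose mean is controlled by a change of measure at one point. No two-point estimate or limiting measure on $K$ is needed.
* This step requires only moments of arbitrarily small order. The positive ones follow from Hölder's inequality (Lemma 1), and the negative ones follow from the positive ones (Lemma 2).
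* The dual lower bound follows by looking at one large atom in each ball.

Several ideas are borrowed. The tilt by $q\gamma$ is from [BS]. The size-biased measure goes back to [KP], and using it in place of a second moment is in the spirit of [LPP]. The idea of obtaining negative moments by size-biasing is due to Garban, Holden, Sepúlveda and Sun [GHSS], who combine it with the FKG and convexity inequalities. Lemma 2 uses Hölder's inequality instead and gives the required exponent at all scales.

The theorem is proved in Sections 2–5. Appendix A verifies a standard identity. Appendix B is not used in the proof; it treats the approximation of $\overline M$ in [BJRV] and corrects the mode of convergence stated there.

## 2. Preliminaries

All estimates are local. They concern balls of radius at most $1$ lying in a fixed compact set $\Lambda\subset U$. Constants may depend on $\Lambda$, on $k$ and on the exponents, but never on points, radii or the cutoff $\varepsilon$.

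**Ball averages.** For $r>0$, let $X_r(x)$ be the limit of the averages of $X^n$ over $B(x,r)$. These averages form a Gaussian martingale bounded in $L^2$, and their $\limsup$ gives a jointly measurable version.

Let $k_{r,\varepsilon}(x,y)$ be the average of $k$ over $B(x,r)\times B(y,\varepsilon)$, where $\varepsilon=0$ means evaluation at $y$. For $\varepsilon>0$ this is $\operatorname{Cov}(X_r(x),X_\varepsilon(y))$. We have
$$k_{r,\varepsilon}(x,y)=-\log\max(|x-y|,r,\varepsilon)+O(1). \tag{2}$$
To see this, discard $g$ and rescale so that the maximum is $1$. All distances involved are then at most $3$. Either they are all at least $1/2$, or one of the radii is at least $1/4$ and we use the local integrability of the logarithm.

**Two kinds of measures.** The letter $\nu$ denotes either

* the measure $\mathcal E(aX_\varepsilon(y))\,\kappa(dy)$, where $a,\varepsilon>0$ and $\kappa$ is a fixed measure with $\kappa(B(x,r))\le Cr^s$ for all $x,r$; or
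* the measure $M$, in which case $(a,s,\varepsilon)=(\gamma,d,0)$ and $\kappa$ is Lebesgue measure.

In both cases $\mathbb E\nu=\kappa$.

**Two changes of measure.** By the Cameron–Martin formula, weighting $\mathbb P$ by $\mathcal E(Z)$ shifts each variable of the Gaussian family by its covariance with $Z$. Hence, for $t\in\mathbb R$,
$$\text{weighting by }\mathcal E(tX_r(x))\text{ has the effect of replacing }\nu(dy)\text{ by }e^{ta\,k_{r,\varepsilon}(x,y)}\nu(dy), \tag{3}$$
jointly for the two kinds of $\nu$. For $\nu=M$, this holds because the shift of $X^n$ converges locally uniformly to the continuous function $t\,k_{r,0}(x,\cdot)$, by Dini's theorem.

The same formula gives Peyrière's standard identity (see Appendix A). For a ball $B$ and measurable $F\ge0$,
$$\mathbb E\big[M(B)F(M(B))\big]=\int_B\mathbb E\,F\Big(\int_Be^{\gamma^2k(y,z)}M(dz)\Big)\,dy. \tag{4}$$

**Notation for small moments.** Let $V\ge0$ be a random variable depending on a radius $r$, and possibly on points and on $\varepsilon$. We write
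$$V\preceq r^t$$
if for every $\eta>0$ there are $p\in(0,1)$ and $C$ such that $\mathbb EV^p\le Cr^{p(t-\eta)}$ for all values of these parameters. By Jensen's inequality, $p$ can always be decreased. Such relations can therefore be raised to positive powers and, by Cauchy–Schwarz, multiplied together.

## 3. The mass of a ball

**Lemma 1.** *Let $B=B(x,r)$ with $r\ge\varepsilon$. For $0<p\le1$,*
$$\mathbb E\,\nu(B)^p\le Cr^{\,ps+a^2p(1-p)/2}. \tag{5}$$
*In particular, $\mathbb EM(B)^p\le Cr^{\xi(p)}$. For $0\le\beta<s+a^2/2$,*
$$\int_B\max(|x-y|,\varepsilon)^{-\beta}\,\nu(dy)\preceq r^{\,s+a^2/2-\beta}. \tag{6}$$

*Proof.* Let $Z=X_r(x)$. By (2) and (3), for each real $t$,
$$\mathbb Ee^{tZ}\le Cr^{-t^2/2},\qquad \mathbb E\big[\nu(B)e^{-tZ}\big]\le Cr^{\,s+at-t^2/2}.$$
Hölder's inequality now gives (5):
$$\mathbb E\,\nu(B)^p\le\mathbb E\big[\nu(B)e^{-a(1-p)Z}\big]^p\ \mathbb E\big[e^{apZ}\big]^{1-p}\le Cr^{\,ps+a^2p(1-p)/2}.$$

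The integral in (6) is at most $2^\beta\sum_\rho\rho^{-\beta}\nu(B(x,\rho))$, where $\rho$ runs over the radii $r,r/2,r/4,\dots$ that are at least $\varepsilon$. By subadditivity of $u\mapsto u^p$ and (5), its $p$-th moment is at most
$$C\sum_\rho\rho^{\,p(s+a^2/2-\beta-a^2p/2)}.$$
For small $p$ the exponent is positive, so the sum is at most a constant times its first term. This proves (6). ∎

**Lemma 2.** *If $B$ is a ball of radius $r$ with $3B\subset\Lambda$, then $1/M(B)\preceq r^{-b}$.*

*Proof.* Let $y$ be uniform in $B$ and independent of $M$, and put
$$J_\beta=\int_B|y-z|^{-\beta}M(dz).$$
Since $\gamma^2<2d$, we can fix $\beta\in(\gamma^2,b)$. By (6) for the ball $B(y,2r)$,
$$J_\beta\preceq r^{\,b-\beta}.$$
Next, apply (4) with $F(u)=u^{-p}$, and then (5). For $0<p<1$,
$$\mathbb EJ_{\gamma^2}^{-p}\le Cr^{-d}\,\mathbb EM(B)^{1-p}\le Cr^{\,\xi(1-p)-d}=Cr^{\,p(\gamma^2-b-\gamma^2p/2)}.$$
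Thus $1/J_{\gamma^2}\preceq r^{\gamma^2-b}$.

With $\theta=\gamma^2/\beta\in(0,1)$, Hölder's inequality gives $J_{\gamma^2}\le J_\beta^{\theta}\,M(B)^{1-\theta}$. Therefore
$$M(B)^{-(1-\theta)}\le J_\beta^\theta/J_{\gamma^2}\preceq r^{\,\theta(b-\beta)+\gamma^2-b}=r^{-(1-\theta)b}.\qquad∎$$

## 4. The upper bounds

By countable subadditivity, we may assume that $\Lambda$ is a neighbourhood of the closure of $K$. If $q_*<1$, take any $q\in(q_*,1]$. If $q_*=1$, take $q=1$. In both cases $K$ has zero $\xi(q)$-dimensional Hausdorff measure; in the second case this is the assumption that $K$ is Lebesgue null.

For each large $m$, choose a deterministic cover of $K$ by balls $B_{m,i}\subset\Lambda$ whose radii satisfy $\sum_ir_{m,i}^{\xi(q)}\le2^{-m}$. By Lemma 1,
$$\mathbb E\sum_{m,i}M(B_{m,i})^q<\infty. \tag{7}$$
So $\sum_iM(B_{m,i})^q\to0$ almost surely, and $H^q_M(K)=0$.

For any ball $B$ and $v>0$, Markov's inequality and (1) give
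$$(1-e^{-1})\,\mathbb P\big(\overline M(B)>v\,\big|\,M\big)\le1-e^{-c_\alpha v^{-\alpha}M(B)}\le\big(c_\alpha v^{-\alpha}M(B)\big)^q .$$
Let $t>\alpha q$. Integrating against $tv^{t-1}dv$ on $(0,1)$ yields
$$\mathbb E\min(1,\overline M(B))^t\le C\,\mathbb EM(B)^q.$$
With (7), this shows that $\sum_i\overline M(B_{m,i})^t\to0$ almost surely, so $H^t_{\overline M}(K)=0$.

Using countably many values of $q$ and $t$, we get $\dim_MK\le q_*$ and $\dim_{\overline M}K\le\alpha q_*$ almost surely.

## 5. The lower bounds

We may assume $q_*>0$. Fix $q\in(0,q_*)$ and $s$ with $\xi(q)<s<\dim_HK$. Frostman's lemma [Ma, Theorem 8.8] gives a probability measure $\kappa$, with compact support in $K$, such that $\kappa(B(x,r))\le Cr^s$ for all $x,r$. Replace $K$ by this support, and let $\Lambda$ be a compact neighbourhood of it.

**Step 1: a countable family of balls.** Let $\mathcal G_j$ be the set of balls $D=B(z,2^{-j})$, with $z\in2^{-j}\mathbb Z^d$, for which the open concentric ball $D^*$ of radius $5d\,2^{-j}$ meets $K$. We use only levels $j\ge j_0$, with $j_0\geq 1$ so large that all balls below lie in $\Lambda$ and have radius at most $1$. These families have two properties.

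* We have $\#\mathcal G_j\le C2^{dj}$. The balls $D^*$, for $D\in\mathcal G_j$, cover $K$ with overlap bounded independently of $j$.
* Every small ball $B$ meeting $K$ satisfies $D\subset B\subset D^*$ for some grid ball $D$. Indeed, if $B$ has radius $R$, choose $j$ with $2d\,2^{-j}\le R<4d\,2^{-j}$, and let $z$ be a grid point nearest to the centre of $B$.

Give $D\in\mathcal G_j$ the cost
$$w(D)=\big(M(D)/j\big)^q,$$
which is almost surely positive by Lemma 2. The factor $1/j$ is included for the sake of $\overline M$.

Let $W_N$ be the least total cost of a family $\mathcal C\subset\mathcal G_{j_0}\cup\dots\cup\mathcal G_N$ such that $K\subset\bigcup_{D\in\mathcal C}D^*$. The variables $W_N$ are integrable and decrease to a limit $W$. We show that $W>0$ almost surely.

**Step 2: a bound valid for all covers.** Put
$$a=q\gamma,\qquad \varepsilon=2^{-N},\qquad \nu(dy)=\mathcal E(aX_\varepsilon(y))\,\kappa(dy).$$
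For $x\in K$ define
$$S(x)=\sum_{j=j_0}^N\ \sum_{D\in\mathcal G_j:\ x\in D^*}\frac{\nu(D^*)}{w(D)}\in(0,\infty).$$
If $D$ has level at most $N$, then $1/S\le w(D)/\nu(D^*)$ on $K\cap D^*$. Hence $\int_{D^*}S^{-1}d\nu\le w(D)$. Summing over an optimal family gives
$$W_N\ge\int\frac{\nu(dx)}{S(x)}. \tag{8}$$

Take expectations and apply (3) for each fixed $x$:
$$\mathbb EW_N\ge\int\mathbb E\Big[\frac{\mathcal E(aX_\varepsilon(x))}{S(x)}\Big]\kappa(dx)=\int\mathbb E\Big[\frac1{\widehat S(x)}\Big]\kappa(dx). \tag{9}$$
Here $\widehat S(x)$ is the sum $S(x)$ computed with the measures
$$\widehat\nu(dy)=e^{a^2k_{\varepsilon,\varepsilon}(x,y)}\nu(dy),\qquad \widehat M(dy)=e^{a\gamma k_{\varepsilon,0}(x,y)}M(dy)$$
in place of $\nu$ and $M$.

**Step 3: the KPZ exponent.** Consider a term of $\widehat S(x)$ at level $j$, and put $r=2^{-j}\ge\varepsilon$. Then $D\subset D^*\subset B(x,10dr)$.

Since $a^2/2<dq\le\xi(q)<s$, we may use (6) with $\beta=a^2$. Together with (2), it gives
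$$\widehat\nu(D^*)\preceq r^{\,s-a^2/2}.$$
By (2) and Lemma 2,
$$1/\widehat M(D)\le Cr^{a\gamma}/M(D)\preceq r^{\,a\gamma-b}.$$
Also $j\preceq r^0$. Multiplying these relations and using $a=q\gamma$, we find
$$\frac{j^q\,\widehat\nu(D^*)}{\widehat M(D)^q}\preceq r^{\,s-a^2/2+qa\gamma-qb}=r^{\,s-\xi(q)} .$$

The last exponent is positive, and each level contributes a bounded number of terms. So, with $\eta=(s-\xi(q))/2$, there is $p\in(0,1)$ such that
$$\mathbb E\,\widehat S(x)^p\le C\sum_{j\ge j_0}2^{-jp\eta}\le C',$$
uniformly in $x$ and $N$. By Jensen's inequality, $\mathbb E[1/\widehat S(x)]\ge(C')^{-1/p}$. Now (9) and dominated convergence give $\mathbb EW>0$.

**Step 4: the zero–one law.** For each $n$, the measure $M$ is the product of the positive continuous function $\mathcal E(\gamma X^n)$ and a measure depending only on $Y^{n+1},Y^{n+2},\dots$. Removing this function changes all the costs $w(D)$ by factors bounded away from $0$ and $\infty$, uniformly in $D$. Thus $\{W>0\}$ is a tail event, up to a null set. Since $\mathbb EW>0$, it has probability one.

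**Step 5: one large atom in each ball.** Let $D\in\mathcal G_j$. Given $M$, the number of atoms of $\overline M$ in $D$ whose mass $z$ satisfies $z^\alpha\ge M(D)/(dj)$ is Poisson with mean $dj/\alpha$. Hence
$$\mathbb P\big(\overline M(D)^\alpha<M(D)/(dj)\big)\le e^{-dj}.$$
Since $\sum_j2^{dj}e^{-dj}<\infty$, the Borel–Cantelli lemma shows that, almost surely,
$$\overline M(D)^{\alpha q}\ge d^{-q}\,w(D)\quad\text{for all but finitely many grid balls }D. \tag{10}$$

**Conclusion.** Work on the event where $W>0$ and (10) holds. Let $(B_i)$ be any cover of $K$ by sufficiently small balls, and discard those that miss $K$. Choose grid balls with $D_i\subset B_i\subset D_i^*$. By compactness, finitely many $D_i^*$ cover $K$, so $\sum_iw(D_i)\ge W$. Therefore
$$\sum_iM(B_i)^q\ge W,\qquad \sum_i\overline M(B_i)^{\alpha q}\ge d^{-q}\,W .$$
Thus $H^q_M(K)>0$ and $H^{\alpha q}_{\overline M}(K)>0$ almost surely. Letting $q\uparrow q_*$ along a sequence gives $\dim_MK\ge q_*$ and $\dim_{\overline M}K\ge\alpha q_*$. This completes the proof of the theorem. ∎

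## Appendix A. Verification of (4)

Let $k^n$ be the covariance of $X^n$. Let $\psi\ge0$ be continuous on $B\times B$ and vanish near the diagonal. The Cameron–Martin formula for $\gamma X^n(y)$ gives
$$\mathbb E\int_B\exp\Big(-\!\int_B\psi(y,z)M^n(dz)\Big)M^n(dy)=\int_B\mathbb E\exp\Big(-\!\int_B\psi(y,z)e^{\gamma^2k^n(y,z)}M^n(dz)\Big)dy .$$
Almost surely $M(\partial B)=0$, so $M^n|_B\to M|_B$ weakly.

Let $n\to\infty$. On the left, the inner integrals converge uniformly in $y$, and $M^n(B)$ is uniformly integrable. On the right, $k^n\to k$ uniformly on the support of $\psi$, by Dini's theorem. So the identity holds with $M$ and $k$ in place of $M^n$ and $k^n$.

Now let $\psi\uparrow t\,\mathbf 1_{\{y\ne z\}}$. Since $M$ has no atoms, we obtain (4) for $F(u)=e^{-tu}$ and every $t>0$. Both sides of (4) equal $|B|$ when $F=1$, so the general case follows from uniqueness of Laplace transforms. ∎

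## Appendix B. The approximation of the atomic chaos

Let $\sigma$ be defined like $\overline M$, but with Lebesgue measure in place of $M$, and independent of the fields. Put $f_n=\mathcal E(\gamma X^n)$ and $\overline M^n=f_n^{1/\alpha}\sigma$.

In [BJRV, §3], $\overline M$ is introduced as the limit of $\overline M^n$. The arXiv version asserts convergence in probability, and almost sure convergence along deterministic subsequences. Convergence in law, which is also proved there, is correct and is all that KPZ duality requires. The two stronger assertions fail.

**Proposition.** *Let $\varphi\ge0$ be bounded and Borel, with compact support in $U$ and $\int\varphi>0$. Then $\overline M^n(\varphi)$ converges in law to $\overline M(\varphi)$, which is not almost surely zero. No subsequence converges in probability.*

*Proof.* Put $A_n=c_\alpha M^n(\varphi^\alpha)$ and $A=c_\alpha M(\varphi^\alpha)$. By Kahane's theorem, $A_n=\mathbb E[A\mid Y^1,\dots,Y^n]\to A$ almost surely, and $0<\mathbb EA<\infty$. For $u\geq0$,
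$$\mathbb Ee^{-u\overline M^n(\varphi)}=\mathbb Ee^{-u^\alpha A_n}\longrightarrow\mathbb Ee^{-u^\alpha A}=\mathbb Ee^{-u\overline M(\varphi)}.$$
This proves the first claim.

For the second, let $V_n=e^{-\overline M^n(\varphi)}$. Integrating out $\sigma$ gives
$$\mathbb E[V_nV_m]=\mathbb E\exp\Big(-c_\alpha\int\varphi^\alpha\,\big(f_n^{1/\alpha}+f_m^{1/\alpha}\big)^\alpha dx\Big).$$
For $m=n$ this equals $\mathbb Ee^{-2^\alpha A_n}$.

For each $x$, the positive martingale $f_m(x)$ tends to $0$ almost surely, because $\mathbb Ef_m(x)^{1/2}=e^{-\gamma^2k^m(x,x)/8}\to0$. So, almost surely, the function $(f_n^{1/\alpha}+f_m^{1/\alpha})^\alpha-f_m$ tends to $f_n$ almost everywhere as $m\to\infty$. It lies between $0$ and $f_n$, so dominated convergence gives $\mathbb E[V_nV_m]\to\mathbb Ee^{-A_n-A}$. Hence
$$\lim_{n\to\infty}\lim_{m\to\infty}\mathbb E(V_n-V_m)^2=2\,\mathbb E\big[e^{-2^\alpha A}-e^{-2A}\big]>0 .$$
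Since $0\le V_n\le1$, no subsequence converges in probability. ∎
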